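\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{againline}{Theorem \ref{thm:line}}
\newtheorem*{againsquare}{Theorem \ref{thm:square}}
\newcommand{\Exp}{\mathrm{E}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}
\title{Optimal-time self-assembly of lines and squares\\ using random agitation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the agitation nubot model, monomers follow local rules on a triangular grid, and the only motion is random jiggling that a program cannot direct. Chen, Doty, Holden, Thachuk, Woods and Yang showed that a fixed rule set, given $n$ in binary, can build an $n\times n$ square in $O(\log^2 n)$ expected time, and a line of length $n$ in $O(n^{1/3}\log n)$ expected time within a strip of constant height. We reduce both times to $O(\log n)$, which is optimal. Our constructions use $O(1)$ states, $n\times n$ space for the square, and $n\times O(1)$ space for the line. The main tool is a rod whose joints are latched by agitation itself. It doubles in length in constant expected time, and it can be locked in constant expected time to serve as an exact ruler.
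\end{abstract}

\section{Introduction}
A structure that grows only at its boundary needs time proportional to its diameter. One that can push its own parts aside can grow everywhere at once, and so exponentially fast. The nubot model of Woods et al.~\cite{nubots} captures this by adding two kinds of rigid-body motion to an asynchronous cellular automaton. A \emph{movement rule} translates part of a structure when the program asks for it. \emph{Agitation} translates parts of the structure at random, all the time.

With the movement rule, a line of length $n$ can be built in $O(\log n)$ expected time using $O(\log n)$ states~\cite{nubots}. Chen, Xin and Woods~\cite{CXW} use $O(1)$ states and take $O(\log^2 n)$ expected time, starting from $O(\log n)$ input monomers. Fast line growth has also been studied with restricted nubot rules~\cite{CTC} and in an insertion model~\cite{DC}.

The closest work to ours is that of Chen, Doty, Holden, Thachuk, Woods and Yang~\cite{agit}, who removed the movement rule. With agitation alone and $O(1)$ states, they build a square in $O(\log^2 n)$ expected time and $n\times n$ space, and a line in $O(n^{1/3}\log n)$ expected time and $n\times5$ space. We know of no later improvement to either bound.

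Two things slow those constructions down. First, the line is extended by a random walk that is ratcheted by attaching monomers. A given site acquires a monomer at rate $1$, whereas a body of $m$ monomers moves at rate $m$, so most of the motion is wasted. Second, each doubling of either shape waits for all of its new monomers, and the slowest takes logarithmic time. We remove the first obstacle with latches that are thrown by agitation, and so act at rate $\Theta(m)$. We remove the second by locking a structure mechanically, so that it can be used while its local growth is unfinished.

\subsection{Results and future work}
The \emph{input} for $n\ge1$ is a horizontal, rigidly bonded line of $\lfloor\log_2 n\rfloor+1$ monomers in states $0$ and $1$, spelling $n$ in binary.

\begin{theorem}\label{thm:line}
There is a single set of agitation nubot rules that, for every $n$, assembles an $n\times1$ line from the input for $n$ in $O(\log n)$ expected time, using $n\times O(1)$ space and $O(1)$ states.
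\end{theorem}

\begin{theorem}\label{thm:square}
There is a single set of agitation nubot rules that, for every $n$, assembles an $n\times n$ square from the input for $n$ in $O(\log n)$ expected time, using $n\times n$ space and $O(1)$ states.
\end{theorem}

The proofs are in Sections~\ref{sec:line} and~\ref{sec:square}. Both time bounds are optimal, even if the movement rule and unlimited space are allowed (Proposition~\ref{prop:lower}). Chen, Xin and Woods~\cite{CXW} asked whether a line can be grown with time $\times$ space $\times$ states below order $n\log^2 n$. Theorem~\ref{thm:line} achieves $O(n\log n)$, provided agitation is present.

We borrow several ideas. Parallel insertion and synchronization by a sliding row come from~\cite{nubots}, and the agitation version of the latter from~\cite{agit}. Doubling once per input bit, and sliding two pieces apart until a hook stops them, are both used in~\cite{agit}. Rectifying random motion is the principle of the Brownian ratchet~\cite{POO}. Seen from a large agitating body, all its loose parts move at once unless blocked, much like particles under uniform global control~\cite{particle,tilt}.

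Our line uses a strip of height $122$. We have not tried to minimize this constant, and we do not obtain logarithmic time at the height $5$ used in~\cite{agit}. We also leave open the question from~\cite{CXW,agit} of whether agitation can simulate arbitrary movement rules. Like~\cite{agit}, we rely on the model's convention that larger bodies agitate faster.

\section{The nubot model}\label{sec:model}
We use the model of~\cite{agit}. Sites are points of $\mathbb Z^2$. Two sites are neighbors if they differ by one of the six directions $\pm\vec x=\pm(1,0)$, $\pm\vec y=\pm(0,1)$, $\pm\vec w=\pm(-1,1)$. A site is empty or holds one monomer, which has a state from a finite set. Neighboring monomers have a rigid bond, a flexible bond, or no bond. A \emph{rule} applies to two neighboring sites, not both empty, with specified contents, bond and relative direction. It may change the states and the bond, and create or delete monomers at those sites.

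A set of monomers is \emph{movable} in direction $\vec e$ if translating it by $\vec e$, with all other monomers fixed, causes no overlap, preserves the relative position of rigidly bonded pairs, and keeps flexibly bonded pairs adjacent. Movable sets are closed under intersection. The \emph{agitation} of a monomer in direction $\vec e$ translates the smallest movable set containing it. We say that a set \emph{moves as a unit} if every agitation moves all of it or none of it.

The system is a continuous-time Markov chain in which each applicable instance of a rule, and each pair of a monomer and a direction, has rate~$1$. We write $M$ for the current number of monomers, so the total agitation rate is $6M$. A system \emph{assembles} a target if, with probability $1$, it reaches a translate of the target in which no rule applies. It uses $l\times w$ \emph{space} if every reachable configuration fits in some $l\times w$ rectangle of the grid.

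We often use the following fact. Suppose a wait has expected remaining duration $O(1)$ from every configuration that can occur during it. By Markov's inequality and the Markov property, its duration has an exponential tail. A union bound then shows that $n^{O(1)}$ sequences, each of $O(1)$ such waits, all finish in $O(\log n)$ expected time. Independence is not needed.

\subsection{A lower bound}
\begin{proposition}\label{prop:lower}
Any fixed rule set needs $\Omega(\log n)$ expected time to reach $n$ monomers from $O(\log n)$ monomers.
\end{proposition}
\begin{proof}
With $R$ rules, monomers are created at rate at most $RM$. So if $M_0$ monomers are present initially, the expected number that have existed by time $t$ is at most $M_0e^{Rt}$. For $t=R^{-1}\ln(n/2M_0)$, this number reaches $n$ with probability at most $1/2$.
\end{proof}

\subsection{Scripts and sliders}
A \emph{head} is a finite label added to the state of a monomer. In one rule application a head can move to a bonded neighbor, create a rigidly bonded neighbor, delete a neighbor, change a bond, or start another head. A \emph{script} is a bounded sequence of such steps, and it needs $O(1)$ states. A step across a flexible bond has one rule for each possible orientation of that bond, unless we say that the head waits for a particular orientation.

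A \emph{horizontal slider} joins a monomer of one rigid piece, the \emph{tongue}, by flexible bonds to two monomers of another, the \emph{jaws}. The jaws are at $q+(0,1)$ and $q+(1,-1)$ for some site $q$. Their only common neighbors are $q$ and $q+\vec x$, so the two pieces have exactly two relative positions. A \emph{vertical slider} has jaws at $q+(1,0)$ and $q+(-1,1)$, and its tongue is at $q$ or $q+\vec y$. A head can read the position of a slider from the orientation of a bond. It can \emph{hold} the slider by making that bond rigid, and \emph{release} it by making the bond flexible again.

\section{Synchronization via agitation}\label{sec:sync}
Our first lemma says that a large structure can set a slider to a chosen position in constant time.

\begin{lemma}\label{lem:flip}
Suppose a released part has two positions, and a wait ends by a rule that is applicable whenever the part is in the desired one. Suppose that during the wait $M=\Theta(\mu)$ for some fixed $\mu$, and that in the other position a constant fraction of all monomers have an agitation that produces the desired position. Then the wait has expected duration $O(1)$.
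\end{lemma}
\begin{proof}
Let $t_1$ and $t_0$ be the expected times spent in the desired position and in the other one. The rule has rate at least $1$, so $t_1\le1$. The part enters the desired position at most once more often than it leaves it. Hence $\Omega(\mu)\,t_0\le 1+O(\mu)\,t_1$.
\end{proof}

The next lemma is the synchronization routine of~\cite[Section~3]{agit}. We use it inside a larger structure, so we recall the argument.

\begin{lemma}\label{lem:sync}
Consider a line of $m\ge3$ monomers beside an unused row. Each monomer becomes \emph{ready} at some time after it is rigidly bonded to its neighbors in the line. There are rules that notify no monomer until all are ready, and then notify all of them and clear the row in $O(\log m)$ expected time. The time bound assumes that meanwhile $M$ stays within a constant factor, and that a constant fraction of all monomers move with the line under agitations parallel to it.
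\end{lemma}
\begin{proof}
A ready monomer creates a rigidly attached partner in the unused row, and adjacent partners bond rigidly. A partner that is bonded to all of its (one or two) intended neighbors makes its attachment flexible. Until the row is complete, each of its components has a rigid attachment and cannot slide. Afterwards the row can shift by one site. A partner in the shifted position makes its attachment rigid and notifies its monomer. The first does so in $O(1)$ expected time by Lemma~\ref{lem:flip}, and this fixes the row. A partner is deleted once it and its neighbors have notified.
\end{proof}

\section{Rods}\label{sec:rods}
A \emph{rod} has six horizontal \emph{rails}, numbered $0,\dots,5$ from the bottom. Rail $j$ lies $7-r_j$ rows above rail $j-1$, where $r_j\in\{0,1\}$. From left to right, a rod consists of a \emph{cap}, a sequence of \emph{gadgets}, and another cap. Its \emph{length} is its number of columns.

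\heading{Geometry.}
Figure~\ref{fig:gadget} shows a gadget. It has an \emph{opening} $o\in\{0,1\}$ and a number $s\in\{0,\dots,49\}$ of spare columns. In its own coordinates it occupies columns $-7,\dots,42+s+o$. Besides its rails it has the following parts.
\begin{itemize}
\item \emph{Struts.} For $1\le j\le5$, measure heights from rail $j-1$. That rail carries monomers at $(-7,1)$, $(-7,2)$ and $(-5,1)$. Rail $j$ carries monomers at $(-6,y)$ for $2-r_j\le y\le6-r_j$. The lowest of these is the tongue of a vertical slider with jaws $(-7,2)$ and $(-5,1)$.
\item \emph{A joint.} Each rail is cut into a left piece that ends in column $-1$ and a right piece that starts in column $o$. With heights measured from that rail, the left piece carries $(-1,1)$, $(0,1)$, $(0,-1)$ and $(1,-1)$. The monomer at $(o,0)$ is the tongue of a horizontal slider with jaws $(0,1)$ and $(1,-1)$.
\item \emph{A latch.} From here on, measure heights from rail $0$. The left piece of rail $0$ carries $(-4,1)$, $(-4,2)$ and $(-2,1)$. The latch is a separate rigid piece with a position $\lambda\in\{0,1\}$, where $1$ means down. It occupies $(-3,2-\lambda)$, $(-3,3-\lambda)$, the sites $(x,4-\lambda)$ for $-3\le x\le3$, and $(3,5-\lambda)$. The first of these is the tongue of a vertical slider with jaws $(-4,2)$ and $(-2,1)$.
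\item \emph{A ledge and a peg.} The right piece of rail $0$ carries the ledge $(3+o,1)$, $(3+o,2)$, $(3+o,3)$. The right piece of rail $1$ carries the peg $(2+o,6-r_1)$.
\end{itemize}
Rails are rigidly bonded except at joints. Carried monomers are attached to their piece by a tree of rigid bonds. The only other bonds are those of the sliders. A cap consists of three columns of uncut rails with a set of five struts. A rod fits between one row below rail $0$ and $36$ rows above it.

\begin{figure}[t]
\begin{verbatim}
    7   c c c c c c c d d d d d d      c c c c c c c . d d d d d
    6   . c . . . . . c c d . . .      . c . . . . . c c . d . .
    5   . c . . . . . . . . L . .      . c . . . . . . . . . . .
    4   . c . . L L L L L L L . .      . c . . . . . . . . L . .
    3   . c . . L . . . . . b . .      . c . . L L L L L L L b .
    2   a c . a L . . . . . b . .      a c . a L . . . . . . b .
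    1   a . a a . a a a . . b . .      a . a a L a a a . . . b .
    0   a a a a a a a b b b b b b      a a a a a a a . b b b b b
   -1   . . . . . . . a a . . . .      . . . . . . . a a . . . .
\end{verbatim}
\caption{Columns $-7,\dots,5$ of a gadget, up to rail $1$, with $r_1=0$ and the axes drawn perpendicular. Left: closed. Right: latched. The pieces of rail $0$ are \texttt{a} and \texttt{b}, those of rail $1$ are \texttt{c} and \texttt{d}, and the latch is \texttt{L}.}\label{fig:gadget}
\end{figure}

Comparing coordinates shows that only two overlaps can arise. The latch would meet the ledge if $(o,\lambda)=(0,1)$, and it would meet the peg if $(o,\lambda,r_1)=(1,0,1)$. So a gadget that is not running a script is in one of three conditions:
\[
\text{\emph{closed}: }(o,\lambda)=(0,0),\qquad
\text{\emph{loose}: }(o,\lambda)=(1,0),\qquad
\text{\emph{latched}: }(o,\lambda)=(1,1).
\]
It can be loose only if $r_1=0$.

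We call $r_j$ \emph{wire} $j$. A wire is \emph{held} if its strut is held in one of the caps. The rod is \emph{locked} if wire $1$ is held at $1$, and \emph{unlocked} if it is held at $0$. Wire $2$ is held at $0$ until the rod is no longer needed. Wires $3$, $4$ and $5$ carry messages.

\heading{Growth.}
A loose or latched gadget is \emph{triggered} by a rule that holds the horizontal slider of rail $0$ at $o=1$ and starts a head. The gadget is then \emph{busy} until the head has run the following script, which stays within the gadget's own columns.
\begin{enumerate}
\item Delete the peg, and delete the ledge from the top down.
\item Hold the latch in whichever position it has, and delete it starting from its far end.
\item For each rail, hold its horizontal slider, create a monomer in column $0$, bond it rigidly to both neighbors in the rail, and remove the two slider bonds. This increases $s$ by one.
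\item If now $s=50$, build the struts and jaws of a new gadget in the last $50$ columns, and set $s=0$. Step back out of these columns and start a new head in them. They now form a busy gadget, whose head runs step~5.
\item Build a latch, held at $\lambda=0$, and build the ledge and peg for $o=0$. Bond the column-$0$ monomer of each rail flexibly to its jaws, and release the latch. Then cut the bonds between columns $-1$ and $0$, in rail $0$ last. The last cut removes the head and leaves the gadget closed.
\end{enumerate}
No step waits for a slider position. Counting the trigger as a step, \emph{every gadget that is not closed has an applicable step}. We call the monomers in latches of busy gadgets \emph{stray}. A \emph{segment} is the part of a rod between consecutive joints, or between a joint and an end, including the latch mounted on it.

\begin{lemma}\label{lem:rod}
The following hold along every trajectory.
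\begin{enumerate}
\item[(a)] All pieces of a rail have the same height, so each wire has one value along the whole rod. Under horizontal agitations each segment moves as a unit, and only horizontal agitations change the length.
\item[(b)] In an unlocked rod, a closed joint can open and a loose joint can close. Latched and busy joints can do neither.
\item[(c)] A locked rod has constant length. If all its wires are held, it moves as a unit apart from stray monomers.
\item[(d)] Suppose wire $j$ is the only wire not held, and nothing outside the rod obstructs rails $j,\dots,5$. Then agitating rail $0$ in direction $\vec y$ makes $r_j=1$, and agitating it in direction $-\vec y$ makes $r_j=0$.
\item[(e)] Let $d$ be the length. The quantities
\[
a=d-\#\{\text{loose or latched gadgets}\},\qquad b=d+\#\{\text{closed gadgets}\}
\]
never decrease, and each trigger raises $a$ by one. Moreover $a\ge0.98\,d$, and there are at least $(d-6)/100$ gadgets.
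\end{enumerate}
\end{lemma}
\begin{proof}
At each joint, each rail is always connected by a complete horizontal slider or by a rigid path. This fixes the relative height of its pieces. Struts are never removed, and new struts are complete before the corresponding cuts are made. So every segment has a full set of struts, which fixes the relative columns of its rails. The latch is tied to the same columns by its slider. No slider allows a relative displacement of $\pm\vec w$. This proves (a), and shows that an agitation changing $o$ changes neither $\lambda$ nor any wire.

In a busy gadget, rail $0$ is rigid across the joint. For other gadgets, (b) follows from the two forbidden overlaps. If $r_1=1$, the only possible pairs $(o,\lambda)$ are $(0,0)$ and $(1,1)$, and no agitation leads from one to the other. This proves (c).

For (d), translate everything except rails $j,\dots,5$. The only possible overlap is between a peg and a raised latch with $o=1$, when $r_1$ becomes $1$. Leave those latches behind too, which puts them down. This is possible in busy gadgets as well, because the peg is deleted before the latch is held. The resulting set is movable and omits rail $j$, which proves (d).

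Agitations leave $a$ and $b$ unchanged. A trigger raises $a$, the end of step~5 raises $b$, and no other step affects them. Every gadget occupies between $50$ and $100$ columns, which gives the remaining bounds in (e).
\end{proof}

To \emph{set} a wire, a head releases it, waits for the desired value, and holds it. In all our uses, a constant fraction of all monomers move with rail $0$ under vertical agitations, and $M$ stays within a constant factor during the wait. By Lemmas~\ref{lem:flip} and~\ref{lem:rod}(d), setting a wire takes $O(1)$ expected time. In particular, a rod can be locked this quickly however many of its gadgets are busy. We assume the same two conditions in the next two lemmas.

\begin{lemma}\label{lem:channel}
Heads at the two caps of a rod can pass a token back and forth, in $O(1)$ expected time per pass. Wires $3$, $4$ and $5$ are all held whenever one of the heads has the token.
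\end{lemma}
\begin{proof}
Pass number $i=0,1,2,\dots$ uses wire $3+(i\bmod3)$. The sender releases that wire. The receiver waits for the opposite of its previous value, and holds it there. Initially the head with the token holds wires $3$ and $5$, and the other head holds wire $4$.

The sender of pass $i$ holds the required wire, because it received pass $i-3$ or held the wire initially. The receiver starts waiting for pass $i$ only after sending pass $i-1$, or at the outset if $i=0$. At that time the wire is held at its previous value, so the pass cannot be received before it is sent. Each head needs only $i\bmod6$. The time bound is Lemma~\ref{lem:flip}.
\end{proof}

Finally, we need to turn a rod into solid material. A \emph{band} is a rectangle of bounded height whose left and right edges are labelled rigid columns.

\begin{lemma}\label{lem:fill}
Let a locked rod span a band of width at most $n$. Suppose the contents of the band move as a unit apart from stray monomers, and the only active heads in it are those of busy gadgets. Once wire $2$ is released, the band can be filled with rigidly bonded monomers in $O(\log n)$ expected time, without creating monomers outside it. The same bound holds for filling up to $n$ disjoint bands at once.
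\end{lemma}
\begin{proof}
When $r_2=1$, any strut of wire $2$ may hold its slider and turn the two monomers involved into \emph{stones}. A stone knows its row in the band. It can turn any neighboring site of the band into a stone, rigidly bonded to itself. If that site was occupied, the monomer keeps its other bonds and labels but loses any head. Stones on the left and right edges do not spread outward. Adjacent stones bond rigidly. A stone \emph{settles}, and stops spreading, once it is bonded to stones at all its neighboring sites in the band.

Gadget scripts have no rules involving stones. They therefore proceed as usual or stall, and Lemma~\ref{lem:rod}(c) continues to apply. Every stone is thus fixed relative to the band. The first stones appear in $O(1)$ expected time by Lemma~\ref{lem:flip}, and they hold wire $2$ at $1$. Every site is within distance $O(1)$ of a strut of that wire, so it settles after $O(1)$ further waits. The fact from Section~\ref{sec:model} completes the proof.
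\end{proof}

\section{Building lines via agitation}\label{sec:line}
\begin{againline}
There is a single set of agitation nubot rules that, for every $n$, assembles an $n\times1$ line from the input for $n$ in $O(\log n)$ expected time, using $n\times O(1)$ space and $O(1)$ states.
\end{againline}

\begin{proof}
\heading{Overview of construction.}
We build a \emph{machine} of three rods $X$, $Y$ and $Z$ between two posts, and double its width once per input bit. At most one rod is unlocked at a time, and the other two measure it. First $Y$ and $X$ are stretched to match $Z$. Then $Z$ is stretched until $X$ and $Y$ lie end to end. Lemma~\ref{lem:stretch}, proved below, shows that each stretch takes $O(1)$ expected time.

\heading{The machine.}
A machine of width $v$ has two rigid posts, in columns $0$ and $v-1$ and rows $0,\dots,117$. Rail $0$ of $Z$, $Y$ and $X$ lies in row $1$, $41$ and $81$ respectively. Rods are attached to other parts only by rail $0$.
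\begin{itemize}
\item $Z$ is attached to both posts.
\item $X$ is attached to the left post. One extra column at its right end holds a \emph{hook}, which reaches down to row $79$.
\item $Y$ is attached to the right post. One extra column at its left end holds a \emph{mast}, which reaches up to row $79$.
\end{itemize}
The mast is always to the left of the hook. The left post may carry a \emph{shim}, which is one monomer at $(1,79)$. The rods occupy disjoint rows. So the only contacts that limit their lengths are those of the mast with the hook, of the mast with the left post or shim, and of $X$ with the right post.

There is one control head at each post, one at the hook and one at the mast. The rods join these four places in a path, along which the heads pass a single token by Lemma~\ref{lem:channel}. Wire $1$ of $X$ and $Z$ is controlled at the left post, and wire $1$ of $Y$ at the right post.

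\heading{Reading the input.}
The unread bits form a rigid tape in row $-3$, with the most significant at $(1,-3)$. That monomer is the held tongue of a horizontal slider, whose jaws $(1,-2)$ and $(2,-4)$ hang from the left post. To read a bit, the head first checks for a further bit at $(2,-3)$. If there is one, it bonds that bit to both jaws, rigidly to one of them. It then reads and deletes the first bit, releases the slider, waits for the tape to move left, and holds it again. Agitating the locked machine to the right, or the tape to the left, produces this move. So Lemma~\ref{lem:flip} gives expected time $O(1)$. After the last bit the head dismantles the reader.

\heading{One round.}
At the start of a round all rods are locked, and the mast touches the hook within $O(1)$ columns of the middle. To \emph{stretch} a rod until a given contact, the token does the following.
\begin{enumerate}
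\item[(i)] It unlocks the rod.
\item[(ii)] It goes to the hook or mast, waits for the contact, and \emph{captures} it by forming a rigid bond.
\item[(iii)] It goes back and locks the rod.
\item[(iv)] It removes the bond made in (ii) and returns to the left post.
\end{enumerate}
The other two rods are locked, so the bond fixes the rod's length until the lock takes over. The resulting length is therefore exact on every trajectory.

A round reads a bit $\beta$ and arranges that the shim is present if and only if $\beta=0$. It then performs three stretches.
\begin{enumerate}
\item Stretch $Y$ until the mast touches the left post or shim. The mast is now in column $2-\beta$.
\item Stretch $X$ until the hook touches the right post. The hook is now in column $v-2$.
\item Stretch $Z$ until the mast touches the hook. The right post carries $Y$ with it, so the mast moves from column $2-\beta$ to column $v-3$.
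\end{enumerate}
The new width is $v+(v-3)-(2-\beta)=2v-5+\beta$. Writing $v=u+5$, a round replaces $u$ by $2u+\beta$. The token follows the same route in every round, so each of the other three heads runs a fixed cyclic program.

\heading{Starting and finishing.}
The leftmost input monomer detects the empty site on its left and starts a head. Inputs of bounded length are handled by scripts that build the line directly. Otherwise the head walks along the input and back, replacing $n$ by $n-6$. It relabels the bits as it goes, so the starting rule cannot fire again. It then deletes any leading zero, and reads and deletes the first $K$ bits. If their value is $u_0$, it builds a machine of width $u_0+5$ around the next bit. The constant $K$ is chosen so that all three rods have length at least $2\ell_0$, where $\ell_0$ is the constant of Lemma~\ref{lem:stretch}. By Lemma~\ref{lem:rod}(e) they never become shorter than $\ell_0$.

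After the last round the width is $n-1$. The head at the left post releases wire $2$ of $Z$, and Lemma~\ref{lem:fill} fills the band bounded by the posts. In each column a signal passes down through settled stones and makes the bottom stone ready. We apply Lemma~\ref{lem:sync} to the bottom row, with partners in row $-1$. By the time any stone is notified, all stones have settled. A notified column deletes itself from the top down, sparing its bottom stone, which enters an inert state when its work is done. The rightmost of these stones first adds one more monomer on its right. What remains is a rigid line of length $n$.

\heading{Expected time, space and states analysis.}
Starting takes $O(\log n)$ expected time. A round consists of $O(1)$ script steps, $O(1)$ waits covered by Lemma~\ref{lem:flip}, and three captures. Throughout a round $M$ is of the order of $v$ plus the length of the tape, as Lemma~\ref{lem:flip} requires.

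While the token waits for a capture, all wires are held. Removing the unlocked rod would leave two bodies, each of which moves as a unit apart from stray monomers. The rod's length is at least a constant fraction of its target, by Lemma~\ref{lem:rod}(e). So Lemma~\ref{lem:stretch} applies with $k=1$ and gives expected time $O(1)$. There are at most $\log_2 n$ rounds, and finishing takes $O(\log n)$ expected time by Lemmas~\ref{lem:sync} and~\ref{lem:fill}.

The structure is always connected and has at most $122$ rows. The machine is never wider than $n-1$, and the partners in the final synchronization need at most one more column. All scripts and labels are bounded, so $O(1)$ states suffice.
\end{proof}

\subsection{Rod stretching analysis}
The idea is that one vertical agitation latches every loose joint at once. The rod can then open but cannot close, which gives its length a drift of order $M$. This fails only if many joints are not closed, and then the growth scripts are making rapid progress. We allow several parallel rods, because the square will need them.

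\begin{lemma}\label{lem:stretch}
There is a constant $\ell_0$ with the following property. Let $k\ge1$ unlocked rods, with all wires held, occupy disjoint rows and have common length $\ell\ge\ell_0$. Let rail $0$ of each be rigidly attached to a body $A$ at its left end and a body $B$ at its right end. Suppose that:
\begin{enumerate}
\item[(i)] apart from stray monomers, each of $A$ and $B$ moves as a unit (they may contain locked rods);
\item[(ii)] the only outside constraint on the rods is that contact between $A$ and $B$ confines their common length $d$ to an interval with upper end $D$;
\item[(iii)] the only applicable rules are gadget steps and a capture rule, which is applicable exactly when $d=D$.
\end{enumerate}
Then the expected time until capture is $O\bigl(1+\log(D/\ell)+(\log k)/\ell\bigr)$.
\end{lemma}

\begin{proof}
Let $\ell'=\lceil\ell+\ell/400\rceil$. Consider the \emph{phase} that lasts until $d=\ell'$ or capture occurs. We show that its expected duration is $O(1+(\log k)/\ell)$. The lemma follows by summing over phases, whose starting lengths grow geometrically.

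Let $\mu$ be the number of monomers at the start of the phase. By Lemma~\ref{lem:rod}(e), throughout the phase $d\ge0.98\ell$ and each of the $k$ rods has at least $\ell/200$ gadgets. Thus $M=\Theta(\mu)$ and $M\ge k\ell$. Let $W_j$ count the gadget steps taken in rod $j$ during the phase. Each trigger raises that rod's value of $a$, which is at most $\ell'$. Hence $W_j\le C_0\ell$ for a constant $C_0$. Let $W$ count all gadget steps, including those in $A$ and $B$. A gadget in a locked rod never reopens, so $W=O(\mu)$.

Call a configuration \emph{blocked} if one of the $k$ rods has no closed gadget. Call it \emph{free} if it is not blocked and $d<D$. Let $T_{\rm b}$, $T_{\rm f}$ and $T_D$ be the times that the phase spends blocked, free, and at $d=D$. The duration of the phase is at most their sum. Capture has rate $1$, so $\Exp[T_D]\le1$.

\heading{Blocked time.}
Let $b_j$ be the quantity $b$ of Lemma~\ref{lem:rod}(e) for rod $j$. It is nondecreasing and at least $\ell$. Call rod $j$ \emph{short} while $b_j<\ell'$. In a blocked configuration of the phase, some rod has $b_j=d$. That rod is short, and $d\ge\ell$. Consequently every short rod has fewer than $\ell/400$ closed gadgets, and so at least $\ell/400$ gadgets with an applicable step.

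Let $S_j$ be the time spent so far in blocked configurations while rod $j$ is short. Whenever $S_j$ is increasing, $W_j$ increases at rate at least $\ell/400$. Since $1-e^{-1}>1/2$, the process $\exp(\ell S_j/800-W_j)$ is a supermartingale. At the end of the phase we therefore have $\Exp[e^{\ell S_j/800}]\le e^{C_0\ell}$.

A rod that is short has been short since the phase began, and some rod is short at every blocked moment. So $T_{\rm b}=\max_jS_j$. It follows that $\Exp[e^{\ell T_{\rm b}/800}]\le ke^{C_0\ell}$, and Jensen's inequality gives
\begin{equation}\label{eq:blocked}
\Exp[T_{\rm b}]\le800\bigl(C_0+(\ln k)/\ell\bigr).
\end{equation}

\heading{Free time.}
Write $\gen f$ for the expected instantaneous rate of change of a quantity $f$. Let $N$ be the number of gadgets in the whole configuration that are not closed. Let $I=1$ if no gadget is loose, and $I=0$ otherwise. Every gadget counted by $N$ has an applicable step, so
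\begin{equation}\label{eq:W}
\gen W\ge N.
\end{equation}

At least half of all monomers lie outside latches, and these all move together under vertical agitations. The set of all monomers except the latches of loose gadgets is movable in direction $\vec y$. So agitating any monomer outside the latches in that direction latches every loose gadget. No rule makes a gadget loose, and the total agitation rate is $6M$. Hence
\begin{equation}\label{eq:I}
\gen I\ge\tfrac12M(1-I)-6MI.
\end{equation}

We claim that in a free configuration
\begin{equation}\label{eq:d}
\gen d\ge MI-C_1(N+k)
\end{equation}
for a constant $C_1$. We add up the changes in $d$ caused by the two horizontal agitations of each monomer $P$. Note that $d$ cannot decrease when $I=1$.

First let $P$ be a non-stray monomer of $B$. Take $B$ together with everything to the right of the last closed joint in each rod. This set is movable to the right, since $d<D$. So agitating $P$ to the right raises $d$ by one. Agitating it to the left lowers $d$ by at most $1-I$. Thus $P$ contributes at least $I$. The case of $A$ is symmetric.

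Next let $P$ be a non-stray monomer of rod $j$ that lies between two closed joints. Take the set above, and enlarge it by everything in rod $j$ to the right of the nearest closed joint on the left of $P$. It is still movable to the right, and it omits $A$. So agitating $P$ to the right does not lower $d$. If $I=1$, no joint to the right of $P$ can close, so the agitation pushes $B$ and raises $d$. Agitation to the left is symmetric. Again $P$ contributes at least $I$.

Every remaining monomer is stray, or lies before the first closed joint of its rod, or lies after the last. Gadgets have bounded size, so there are $O(N+k)$ such monomers. Each contributes at least $-2$. This proves~\eqref{eq:d}.

Now put $\Phi=d+I/12+C_1W$. In a free configuration, \eqref{eq:W}--\eqref{eq:d} give
\[
\gen\Phi\ \ge\ \tfrac12MI+\tfrac1{24}M(1-I)-C_1k\ \ge\ \tfrac1{24}M-C_1k\ \ge\ \tfrac1{48}M,
\]
provided $\ell_0\ge48C_1$. In every configuration $\gen\Phi\ge-2M-M/2$. Also, $\Phi$ increases by only $O(\mu)$ during the phase. Apply Dynkin's formula at the earlier of time $t$ and the end of the phase, and let $t\to\infty$. We obtain
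\[
\Omega(\mu)\,\Exp[T_{\rm f}]\ \le\ O(\mu)+O(\mu)\,\bigl(\Exp[T_{\rm b}]+\Exp[T_D]\bigr).
\]
With~\eqref{eq:blocked}, this bounds the expected duration of the phase by $O(1+(\log k)/\ell)$.
\end{proof}

\section{Building squares via agitation}\label{sec:square}
\begin{againsquare}
There is a single set of agitation nubot rules that, for every $n$, assembles an $n\times n$ square from the input for $n$ in $O(\log n)$ expected time, using $n\times n$ space and $O(1)$ states.
\end{againsquare}

\begin{proof}
\heading{Overview of construction.}
We first build the bottom and left sides of the square as two solid arms. Then $\Theta(n)$ short rods on the left arm push a vertical plate across the square, until it meets a stop on the bottom arm. Finally the rods are turned into solid material. As before, inputs of bounded length are handled directly by scripts.

\heading{The arms.}
Replace $n$ by $n-123$ in the input. Build a rigid corner block on $[0,117]^2$. Attach a machine from Section~\ref{sec:line} to its right side, with the left post in column $118$ and the tape underneath. The right post of this machine carries one extra monomer in row $118$, the \emph{stop}. Attach a second machine to the top of the block. It is the image of the first, without tape or stop, under the grid symmetry $(x,y)\mapsto(y,x)$.

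For each bit, a head in the corner runs one round in the horizontal machine and then one in the vertical machine. The idle machine is locked, so it is simply part of a body $A$ or $B$ in Lemma~\ref{lem:stretch}. Each round therefore still takes $O(1)$ expected time. Both machines end with width $n-118$, and the stop ends at $(n-1,118)$.

Now fill the horizontal machine by Lemma~\ref{lem:fill}. When its stones reach the corner, start filling the vertical machine and turn the corner block into stones.

\heading{The rods and the plate.}
In rod $Z$ of the vertical machine, mark the first rail-$0$ monomer of every gadget. For the first gadget, put the mark on the post in row $118$ instead. The marks divide rows $118,\dots,n-1$ into intervals of between $50$ and $104$ rows. In each row, a signal through settled stones tells the stone in column $117$ whether that row is marked.

A head starts at column $117$ in each marked row, and walks up to learn the height of its interval. Within these rows it builds a horizontal rod of length $2\ell_0$, attached to the arm, with rail $0$ four rows above the marked row. The rod is unlocked, with all wires held, and its states record the height of the interval. At first its rails are uncut: every gadget is in the condition that precedes step~5 of the growth script.

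At the right end of the rod, the head builds a rigid column spanning the interval. These columns bond to one another to form the \emph{plate}. Only when its column is bonded to those of the adjacent intervals does the head start step~5 in its gadgets. Until the plate is complete, each of its components therefore contains a column attached to an uncut rod. So no part of the plate can move relative to the arm before it is complete.

We also run Lemma~\ref{lem:sync} along rows $120,\dots,n-1$ of the plate, with the partners on its right. Each of these monomers becomes ready once it is bonded to its neighbors, except that the one in row $120$ also waits for the capture described next.

\heading{Stretching and finishing.}
When the plate reaches column $n-2$, its bottom monomer touches the stop and captures it by a rigid bond. The synchronization can then finish. The partners shift down by one row, which keeps them above the stop, and notify the plate.

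When all the partners belonging to an interval have been deleted, a head there locks its rod and releases wire $2$. Lemma~\ref{lem:fill} fills the band between the left arm and the plate in those rows. Each stone of the plate then adds a stone in column $n-1$, as soon as that site is empty. In row $118$ it converts the stop instead. All adjacent stones bond rigidly, and each stone enters a common inert state when its work is done. The result is a fully bonded $n\times n$ square.

\heading{Expected time, space and states analysis.}
Building and filling the arms takes $O(\log n)$ expected time. Each interval is set up by $O(1)$ further waits. So after $O(\log n)$ expected time all this work is finished, and all partners but the lowest are in place.

Unless capture has already occurred, the hypotheses of Lemma~\ref{lem:stretch} now hold. The body $A$ consists of the corner, arms and stop, and $B$ consists of the plate and partners. We have $k\le n$, $\ell\ge\ell_0$ and $D\le n$, so capture takes $O(\log n)$ expected time.

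After capture $M=\Theta(n^2)$. The rails numbered $0$ contain a constant fraction of all monomers, and they move with the plate under vertical agitations. Thus Lemmas~\ref{lem:flip}, \ref{lem:sync} and~\ref{lem:fill} apply, and all bands are filled in $O(\log n)$ expected time.

While the tape and reader exist they use four rows below the square, but the vertical machine then has length at most $n/2+O(1)$. So the configuration fits in $n\times n$ space. From then on every monomer lies in $[0,n-1]^2$. The intervals have boundedly many heights and all scripts are bounded, so $O(1)$ states suffice.
\end{proof}

\end{document}
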